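\documentclass{amsart}
\usepackage{amssymb,amsmath}

\DeclareMathOperator{\var}{var}
\newcommand{\w}[1]{\mathbf{#1}}
\newcommand{\fr}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Distributive varieties of monoids: a short proof]{A short proof of the classification of distributive varieties of aperiodic monoids with commuting idempotents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gusev's description of the varieties of aperiodic monoids with commuting idempotents that have a distributive lattice of subvarieties.
\end{abstract}

\subjclass[2010]{20M07}
\maketitle

\section{Background and overview}

We call a variety \emph{distributive} when its subvarieties form a distributive lattice.

Shevrin asked for a description of the distributive varieties of semigroups, and Volkov obtained one for \emph{aperiodic} semigroups, those without non-trivial subgroups; see \cite[Section~11]{SVV}. Gusev settled the corresponding question for monoids in three stages: aperiodic monoids with central idempotents~\cite{G1}, the class $\w A_{\mathsf{com}}$ of aperiodic monoids with commuting idempotents~\cite{G2}, and all aperiodic monoids~\cite{G3}. The second stage answers \cite[Problem~6.12a)]{GLV}, and the third one quotes it.

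The proof in~\cite{G2} is long. It shows that 24 joins of varieties are non-modular, treats infinite series of monoids by nine separate constructions, finds separating identities for all these examples, and then checks thirteen varieties for distributivity one at a time. Our aim is a simpler proof of the same theorem. It differs in three ways.
\begin{itemize}
\item We use no list of forbidden monoids. A failure of distributivity is built inside the given variety from an identity that it violates. Two constructions suffice (Propositions~\ref{P:swap} and~\ref{P:sat}).
\item The 24 joins give way to three short applications of the modular law and to Lemmas~\ref{L:pent} and~\ref{L:cons}.
\item One criterion, Lemma~\ref{L:elem}(iii), proves all thirteen varieties distributive. It also drives the last part of the proof of necessity.
\end{itemize}
We quote two earlier theorems, Propositions~\ref{P:cen} and~\ref{P:chain}. Both are quoted in~\cite{G2} as well. No result proved in~\cite{G2} or~\cite{G3} is used.

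Several ideas are borrowed. Stable sets of words come from O.~Sapir~\cite{S}, and the way we deduce distributivity is that of Gusev and Vernikov \cite[Lemma~2.19]{GV2}. The reduction to identities with one or two multiple letters goes back to Lee~\cite{L}. It appears in \cite[Section~7]{G2}, together with the set $\Delta$ and, in another form, Lemma~\ref{L:test}. Lemma~\ref{L:A} is contained in \cite[Section~8]{G2}. Our two constructions simplify words of \cite[Section~6]{G2}, where letters that guard a transposition and pairs of interlaced letters already occur.

Section~\ref{S:main} states the theorem and Section~\ref{S:prel} fixes the tools. Section~\ref{S:one} deals with words that have one multiple letter. Section~\ref{S:non} contains the two constructions, Section~\ref{S:id} describes the identities that remain, and Section~\ref{S:proof} completes the proof.

\section{The main result}\label{S:main}

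Words, printed in bold, are elements of the free monoid over a countably infinite alphabet, and $1$ is the empty word. We write $\var\Gamma$ for the variety defined by $\Gamma$, $\w V\Gamma$ for $\w V\wedge\var\Gamma$, and $\w V^\delta$ for the dual of $\w V$. For a permutation $\xi\in S_r$ put
\[
\w z_\xi=z_{1\xi}\,y_1^2\,z_{2\xi}\cdots y_{r-1}^2\,z_{r\xi},\qquad
\w p_{i,j}=\prod_{h=i+1}^j z_ht_h,\qquad \w s_{i,j}=\prod_{h=i+1}^j t_hz_h,
\]
and obtain $\overline{\w z}_\xi$ from $\w z_\xi$ by inserting $x$ after each $y_i^2$. Let $\Phi=\{x^2\approx x^3,\ x^2y^2\approx y^2x^2\}$. With $k,l,m\ge1$ and $\xi$ arbitrary, define three further sets of identities:
\begin{align*}
\Phi_1:\ &\w p_{0,k}\,xyt\,\w p_{k,k+l}\,x\w z_\xi y\,\w s_{k+l,k+l+m}\approx
\w p_{0,k}\,yxt\,\w p_{k,k+l}\,x\w z_\xi y\,\w s_{k+l,k+l+m}\\
&\quad(\xi\in S_{k+l+m}),\text{ and the mirror images of these identities};\\
\Phi_2:\ &\w p_{0,k}\,x\w z_\xi x\,\w s_{k,k+l}\approx \w p_{0,k}\,x\overline{\w z}_\xi x\,\w s_{k,k+l}\quad(\xi\in S_{k+l});\\
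\Phi_3:\ &\w p_{0,k}\,x\w z_\xi x\,\w s_{k,k+l}\approx \w p_{0,k}\,\w z_\xi x^2\,\w s_{k,k+l}\quad(\xi\in S_{k+l}).
\end{align*}
We also name the following identities:
{\allowdisplaybreaks
\begin{align*}
\sigma_1&: xyzxty\approx yxzxty, & \sigma_2&: xzytxy\approx xzytyx,\\
\sigma_3&: xzxyty\approx xzyxty, & \alpha&: x^2tx\approx x^2tx^2,\\
\beta_n&: xt_1x\cdots t_nx\approx xt_1x\cdots t_nx^2, & \omega&: xyxzx\approx xyx^2zx,\\
\varepsilon_1&: x^2yty\approx yx^2ty, & \varepsilon_2&: ytx^2y\approx ytyx^2,\\
\eta_1&: x^2yty^2\approx yx^2ty^2, & \eta_2&: xyzx^2ty^2\approx yxzx^2ty^2,\\
\kappa_1&: xyzytx^2\approx yxzytx^2, & \theta_1&: x^2yzytx\approx yx^2zytx,\\
\kappa_2&: yzxytx^2\approx yzyxtx^2, & \theta_2&: yzx^2ytx\approx yzyx^2tx,\\
\kappa_3&: xyzx^2ty\approx yxzx^2ty, & \theta_3&: x^2yzxty\approx yx^2zxty,\\
\theta_4&: x^2zytxy\approx x^2zytyx, & \theta_5&: xyzx^2tysx\approx yxzx^2tysx,\\
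\theta_6&: xyzx^2y\approx yxzx^2y, & \theta_7&: x^2ytxy\approx x^2ytyx.
\end{align*}}%
Put $\Sigma=\{\varepsilon_1,\varepsilon_2,\kappa_1,\kappa_2,\kappa_3\}$, $\Theta=\{\theta_1,\theta_2,\theta_3,\theta_4\}$ and
\[
\Lambda=\{yx^2ty\approx xyx^2ty,\ ytyx^2\approx ytxyx^2\}.
\]

\begin{theorem}[Gusev~\cite{G2}]\label{T}
The distributive subvarieties of $\w A_{\mathsf{com}}$ are exactly the subvarieties of the following varieties $(n\ge1)$ and of their duals:
{\allowdisplaybreaks
\begin{align*}
\w D_1&=\var\{\Phi,\beta_1,\ x^2y\approx x^2yx\},\\
\w D_2&=\var\{\Phi,\Phi_1,\Phi_2,\beta_1\},\\
\w D_3&=\var\{\Phi,\sigma_2,\sigma_3,\beta_2,\ x^2y\approx x^2yx\approx xyx^2\},\\
\w D_4&=\var\{\Phi,\sigma_2,\sigma_3,\varepsilon_1,\eta_2,\omega,\ x^2y\approx x^2yx\},\\
\w D_5&=\var\{\Phi,\sigma_2,\sigma_3,\beta_2,\theta_6,\ xyx^2\approx x^2yx\},\\
\w D_6&=\var\{\Phi,\sigma_2,\sigma_3,\alpha,\varepsilon_1,\kappa_1,\kappa_3\},\\
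\w D_7&=\var\{\Phi,\sigma_2,\sigma_3,\alpha,\varepsilon_1,\eta_2,\theta_6,\omega\},\\
\w D_8&=\var\{\Phi,\sigma_2,\sigma_3,\alpha,\beta_2,\varepsilon_1,\eta_2,\theta_5,\theta_6\},\\
\w D_9&=\var\{\Phi,\sigma_1,\sigma_3,\alpha,\varepsilon_2\},\\
\w D_{10}&=\var\{\Phi,\sigma_1,\sigma_3,\alpha,\beta_2,\theta_4\},\\
\w D_{11}&=\var\{\Phi,\Phi_1,\Phi_2,\beta_2,\ xyx^2\approx x^2yx\},\\
\w D_{12}&=\var\{\Phi,\Phi_1,\Phi_2,\alpha,\Sigma\},\\
\w D_{13}&=\var\{\Phi,\Phi_1,\Phi_2,\alpha,\Lambda,\Theta,\eta_1,\eta_2,\omega\},\\
\w D_{14}&=\var\{\Phi,\Phi_1,\Phi_2,\alpha,\Lambda,\Theta,\eta_1,\eta_2,\beta_2,\theta_5\},\\
\w P_n&=\var\{\Phi_1,\Phi_3,\ x^n\approx x^{n+1},\ x^2y\approx yx^2\},\\
\w Q_n&=\var\{x^n\approx x^{n+1},\ x^ny\approx yx^n,\ x^2y\approx xyx\},\\
\w R_n&=\var\{\sigma_2,\sigma_3,\ x^n\approx x^{n+1},\ x^2y\approx yx^2\}.
\end{align*}}
\end{theorem}

The arXiv text of~\cite{G2} has $\sigma_1,\sigma_2$ in the definition of $\w R_n$. This is a misprint: the definition above is that of~\cite{G1}, and~\cite{G3} restates the theorem with its dual. The correction is needed. Indeed, $\sigma_1$, $\sigma_2$, $x^2\approx x^3$ and $x^2y\approx yx^2$ cannot change the word $ztxzyxsy$. So the variety they define violates $\Phi_3$, $\sigma_3$, $x^2y\approx xyx$ and $yx^2\approx xyx$, and it is not distributive by Proposition~\ref{P:cen}.

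\section{Preliminaries}\label{S:prel}

\subsection{Two known results}

\begin{proposition}[{\cite[Theorem~1.1]{G1}}]\label{P:cen}
A variety of aperiodic monoids with central idempotents is distributive exactly when it lies in $\w P_n$, $\w Q_n$, $\w Q_n^\delta$, $\w R_n$ or $\w R_n^\delta$ for some $n$.
\end{proposition}

The basis of $\w P_n$ in~\cite{G1} omits the squares $y_i^2$. This makes no difference, since squares are central there.

\begin{proposition}[{\cite[Proposition~6.1]{GV1}}]\label{P:chain}
The subvarieties of $\w D_1$ form a chain.
\end{proposition}

\subsection{Deduction}

A \emph{step} by an identity $\w s\approx\w t$ replaces a factor $\phi(\w s)$ of a word with $\phi(\w t)$, or conversely, where $\phi$ is a substitution. Words $\w u,\w v$ are \emph{equivalent} in $\w V$ if $\w V$ satisfies $\w u\approx\w v$. A set of words is \emph{stable} for $\w V$ if it is a union of equivalence classes, and $\w u$ is an \emph{isoterm} if $\{\w u\}$ is stable.

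By Birkhoff's completeness theorem, a set stable for $\w X$ and for $\w Y$ is stable for $\w X\wedge\w Y$. In particular, a set stable for $\w V$ and closed under steps by $\Gamma$ is stable for $\w V\Gamma$. If $X$ is stable for $\w X$ and $Y$ for $\w Y$, then $X\cap Y$ is stable for $\w X\vee\w Y$. The modular law gives the following.

\begin{lemma}\label{L:mod}
Let $\w X$ and $\w Y\subseteq\w Z$ be subvarieties of a distributive variety. A set stable for $\w X\vee\w Y$ and for $\w Z$ is stable for $\w Y\vee(\w X\wedge\w Z)$.\qed
\end{lemma}

\subsection{Decomposition of words}

A letter of a word is \emph{simple} if it occurs once, and \emph{multiple} otherwise. If $\w u=\w u_0t_1\w u_1\cdots t_r\w u_r$, where $t_1,\dots,t_r$ are all the simple letters, then the $\w u_i$ are the \emph{blocks} of $\w u$. An \emph{island} is a maximal factor that is a power of a letter.

A subvariety of $\w A_{\mathsf{com}}$ satisfies $x^n\approx x^{n+1}$ and $x^ny^n\approx y^nx^n$ for some $n\ge2$. If it is non-commutative, then it violates $x\approx x^2$, so $x$ and $xy$ are isoterms. Hence the two sides of each of its identities have the same multiple letters, and the same simple letters in the same order. In particular, it contains $\var\{x^2\approx x^3,\ xy\approx yx\}$.

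By substituting for a simple letter or by multiplying, we may
\begin{itemize}
\item[$(*)$] insert any word at the beginning, or at the end, of corresponding blocks on both sides of such an identity.
\end{itemize}
Thus adding or removing a block that is empty on both sides gives an equivalent identity. The identities $\sigma_1,\sigma_2,\sigma_3$ transpose adjacent occurrences of two letters when, respectively, both are non-last, both are non-first, or one is non-first and the other non-last.

\subsection{Identities in $\Phi_1$ and $\Phi_2$}

A \emph{filler} is a product of \emph{items} in pairwise distinct letters, each item being either a letter (an \emph{anchor}) or the square of a letter. A filler comes with a \emph{frame}. This is a word made of simple letters and of one \emph{outer} occurrence of each anchor, with a place reserved for a \emph{central} block. That place and each outer occurrence stand between two simple letters. We write $\fr{\w u}$ for the frame with central block $\w u$. An anchor is \emph{left} or \emph{right} according to the side on which its outer occurrence lies.

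Let $x\w qx$ be a factor of a block, and let $\w q_1,\dots,\w q_m$ be the islands of $\w q$. To \emph{saturate} this factor is to replace it with $x^2\w q_1x^2\cdots\w q_mx^2$. A filler $\w q$ gives rise to identities of two kinds.
\begin{itemize}
\item $S(\w q)$ saturates $x\w qx$ in $\fr{x\w qx}$.
\item For $T(\w q)$, add a block $xy$ to $\fr{x\w qy}$ somewhere to the left of the central block. The identity replaces this block with $yx$.
\end{itemize}
Adding items to $\w q$ strengthens both identities, since letters can be deleted.

\begin{lemma}\label{L:Phi}
The following statements hold modulo $\Phi$.
\begin{itemize}
\item[(i)] $\Phi_2$ is equivalent to the set of all $S(\w q)$. It allows us to saturate any factor $x\w qx$ of a block, and hence to square either $x$ or to insert $x$ between them.
\item[(ii)] $\Phi_1$ is equivalent to the set of all $T(\w q)$ and their mirror images. Together with $\Phi_2$ it allows us to transpose adjacent letters that share another block.
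\item[(iii)] Each of $\{\sigma_2,\sigma_3\}$ and $\{\sigma_1,\sigma_3\}$ implies $\Phi_2$.
\end{itemize}
\end{lemma}

\begin{proof}
The identities $S(\w q)$ and $T(\w q)$ arise from members of $\Phi_2$ and $\Phi_1$ by deleting letters. Conversely, $\Phi_1$ consists of identities $T(\w q)$ and mirror images, and the $S(\w q)$ bring both sides of a member of $\Phi_2$ to the same saturated word.

Let $x\w qx$ lie in a block. We may assume that $x$ does not occur in $\w q$. If all occurrences of the letters repeated in $\w q$ are squared, then $\w q$ becomes the image of a filler. This shows first that either $x$ can be squared: by induction on the number of islands of $\w q$, square the repeated letters, use $S$, and undo the squaring. Now that squaring is always available, the same reduction proves the rest of (i) and (ii).

For (iii), the identities $\sigma_2,\sigma_3$ reduce both sides of $S(\w q)$ to $\fr{x^2\w q}$. The other case is dual.
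\end{proof}

\section{Separating identities for varieties}\label{S:one}

Put $\w A=\var\{\Phi,\alpha\}$. The \emph{profile} of a multiple letter $x$ is the sequence $e=(e_0,\dots,e_r)$ of its numbers of occurrences in the blocks, with numbers above $2$ replaced by $2$. We identify $e$ with the word $x^{e_0}t_1x^{e_1}\cdots t_rx^{e_r}$. Let $\Delta$ consist of the following identities, where $n\ge1$ and $x^+=\{x,x^2,\dots\}$.
\[
\begin{array}{l|l}
\text{identity }\delta&\text{set }K_\delta\\ \hline
\lambda: tx^2\approx x^2tx^2& txx^+\\
\rho: x^2t\approx x^2tx^2& xx^+t\\
\mu: x^2tsx^2\approx x^2tx^2sx^2& x^+tsx^+\\
\beta_n& \{xt_1x\cdots t_nx\}\\
\gamma_n: xt_1\cdots xt_{n-1}\,xt_nx^2\approx xt_1\cdots xt_{n-1}\,x^2t_nx^2& xt_1x\cdots t_nx^+
\end{array}
\]
Note that $\gamma_1$ is dual to $\alpha$ and follows from $\lambda$, and that each of $\beta_n,\gamma_n$ implies $\gamma_{n+1}$. Read from left to right, these identities \emph{raise} entries of a profile to $2$:
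\begin{itemize}
\item $\lambda$, $\rho$, $\mu$ raise a $0$ or a $1$ that has a $2$ somewhere to its right, to its left, or on both sides, respectively;
\item $\alpha$ raises a $1$ that has a $2$ to its left;
\item $\beta_n$ raises a $1$ that has at least $n$ non-zero entries to its left;
\item $\gamma_n$ raises a $1$ that has at least $n-1$ non-zero entries to its left and a $2$ to its right.
\end{itemize}
A profile is \emph{closed} for $\w U\subseteq\w A$ if none of these identities that hold in $\w U$ raises it. In a closed profile the $1$s precede the $2$s.

\begin{lemma}\label{L:test}
Let $\delta\in\Delta$. Let $\w U$ be non-commutative and satisfy $\Phi$, and also $\alpha$ if $\delta=\beta_n$. Then $\w U$ violates $\delta$ if and only if $K_\delta$ is stable for $\w U$.
\end{lemma}

\begin{proof}
Exactly one side of $\delta$ lies in $K_\delta$. Conversely, let $\w u\approx\w v$ hold with $\w u\in K_\delta$ and $\w v\notin K_\delta$, and let $f$ be the profile of $\w v$.

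For $\lambda$, substitute $x^2$ for $x$ and multiply by $x^2$ on the right. The case of $\rho$ is dual. For $\mu$ with $f_1>0$, do the same on both sides. If $f_1=0$, then $f_0f_2=0$, so $\lambda$ or $\rho$ holds, and either implies $\mu$.

For $\gamma_n$, let $i$ be least with $f_i\ne1$. If $i=n$, then $f_n=0$, and deleting $t_n$ gives $\beta_{n-1}$. Otherwise delete $t_{i+2},\dots,t_n$, multiply by $x^2$ on the right and, if $f_i=0$, insert $x$ in block $i$. This gives $\gamma_{i+1}$.

For $\beta_n$, suppose first that $f$ contains a $2$. Then $\w vx\approx\w v$: use $\alpha$ if $f_n>0$, and use $\rho$, which must hold, if $f_n=0$. Hence $\w ux\approx\w u$. If $f$ contains no $2$, insert $x$ in each block where $f$ vanishes. This turns $\w v$ into $\w u$, and $\w u$ into a word with a square, so the previous case applies.
\end{proof}

\begin{lemma}\label{L:closed}
\textup{(i)} If $xt_1x\cdots t_mx$ is an isoterm, then so is every profile with $m+1$ entries $1$ and no $2$.

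\textup{(ii)} Let $\w U\subseteq\w A$ be non-commutative. Equivalent closed profiles are equal. Consequently, if $e$ is closed and $f$ is equivalent to $e$, then $f_i=e_i$ whenever $e_i\le1$.
\end{lemma}

\begin{proof}
In (i), every word equivalent to such a profile is again such a profile. So in both parts we may take two equivalent profiles $e\ne f$ of the kind in question, with $e_i<f_i$ at the first difference.

(i) Let $k$ be the number of $1$s before position $i$. If $k>0$, then $t_{i+1}$ separates the $k$th and the $(k+1)$st $x$ in $e$ but not in $f$. If $k=0$, it separates the first two in $f$ but not in $e$. Deleting suitable simple letters contradicts the hypothesis.

(ii) If $e$ has no $2$, use Lemma~\ref{L:test} and (i). If $e$ has a $2$ before position $i$, then $e_i=0$. So $\mu$ or $\rho$ fails, according as $e$ has a later non-zero entry or not. Keeping only $t_i,t_{i+1}$, or only $t_i$, we contradict the stability of $K_\mu$ or $K_\rho$.

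Otherwise $e$ has a $2$ after position $i$. Let $n$ be the number of $1$s among $e_0,\dots,e_i$. If $n=0$, then $\lambda$ fails; keep only $t_{i+1}$. If $n>0$, then $\gamma_n$ fails; keep $t_{i+1}$ and the letters that directly follow the first $n-1$ occurrences of $x$. Now $e$ lands in $K_\lambda$ or $K_{\gamma_n}$ and $f$ does not, a contradiction.

For the last assertion, raise $f$ until it is closed.
\end{proof}

\section{Varieties with a non-distributive subvariety lattice}\label{S:non}

In this section $\w V\subseteq\w A_{\mathsf{com}}$ is distributive and contains a monoid with a non-central idempotent. Equivalence refers to $\w V$.

\subsection{A first reduction}

\begin{lemma}\label{L:A}
Either $\w V$ or $\w V^\delta$ is contained in $\w A$.
\end{lemma}

\begin{proof}
Let $x^n\approx x^{n+1}$ hold in $\w V$. Up to duality, $\w V$ violates $x^nt\approx x^ntx^n$, so $xx^+t$ is stable, as in Lemma~\ref{L:test}. Suppose that $x^2$ is an isoterm, and put
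\[
\w X=\w V\{x^2\approx x^3\},\quad \w Y=\w V\{xy\approx yx\},\quad \w Z=\w V\{x^3y\approx yx^3\}.
\]
The set $xx^+t$ is stable for $\w X$, and the set of words with exactly two $x$s is stable for $\w Y$. So $x^2t$ is an isoterm for $\w X\vee\w Y$. Having no cube, it is one for $\w Z$ too. But $x^2t\approx tx^2$ holds in $\w Y\vee(\w X\wedge\w Z)$, against Lemma~\ref{L:mod}. Thus $x^2$ is not an isoterm, and $\Phi$ follows.

Suppose that $\w V$ violates both $\alpha$ and $\gamma_1$. By Lemma~\ref{L:test} and its dual, $xtx^+$ and $x^+tx$ are stable. Put
\[
\w X=\w V\{\beta_1\},\quad \w Z=\w V\{\lambda\},\quad \w Y=\w Z\{xtx\approx x^2tx\}.
\]
The first set remains stable for $\w X$ and the second for $\w Y$. So $xtx$ is an isoterm for $\w X\vee\w Y$ and, having no square, for $\w Z$. But $xtx\approx x^2tx$ holds in $\w Y\vee(\w X\wedge\w Z)$, again a contradiction.
\end{proof}

For the rest of the section let $\w V\subseteq\w A$. It violates $\lambda$ or $\rho$, since together they make squares central. We assume that one of two cases holds:
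\begin{itemize}
\item[(I)] $\w V$ violates $\beta_1$, so that $xtx$ is an isoterm;
\item[(II)] $\w V$ satisfies $\beta_1$ and violates $\gamma_1$ and $\rho$, hence also $\lambda$.
\end{itemize}

\subsection{Rigid fillers}

In case (II) every non-first occurrence can be squared. Hence $\sigma_2$ holds, and a left anchor acts as a square. So in this case we use fillers $\w q$ with right anchors only.

Words are equal \emph{up to exponents} if they differ only in the lengths of islands, where a length may vary among values $\ge2$ or, for a non-first island of a letter in case (II), among values $\ge1$. Such words are equivalent. By Lemma~\ref{L:closed}, a letter that occurs once in each of two blocks and nowhere else does the same, up to exponents, in every equivalent word.

An ordered pair of items $\w s,\w s'$ is \emph{locked} if $\fr{\w s\w s'}$ is equivalent only to itself, up to exponents. A filler $\w q$ is \emph{rigid} if all pairs of adjacent items are locked. Then $\fr{\w q}$ has the same property, provided that $\w q$ has an anchor. Two right anchors are locked if $\sigma_1$ fails. In case (I), two left anchors are locked if $\sigma_2$ fails, and anchors of opposite sides are locked if $\sigma_3$ fails.

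Squares \emph{spread to the left} across an anchor $z$ if $\fr{ze^2}\approx\fr{e^2ze^2}$ holds. Spreading to the right is dual. Call $\w V$ \emph{spreading} if squares spread in one fixed direction across all anchors. Call it \emph{leaking} if it satisfies $\lambda$ or $\rho$; it is then spreading.

If $\w V$ is not leaking, a letter confined to one block stays in that block, by Lemma~\ref{L:test}. In this case the pair $z,e^2$ is locked unless squares spread to the left across $z$. Indeed, if $e$ precedes $z$ in a word equivalent to $\fr{ze^2}$, substitute $e^2$ for $e$ and insert $e^2$ at the end of the central block. The dual statement holds for $e^2,z$.

\begin{lemma}\label{L:rigid}
Suppose that $\w V$ violates $S(\w q)$, or that it violates $T(\w q)$.
\begin{itemize}
\item[(i)] If $\w V$ is spreading, the direction being to the right in case \textup{(II)}, then $\w q$ can be chosen without squares.
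\item[(ii)] Let $\sigma_3$ fail in case \textup{(I)} and $\sigma_1$ fail in case \textup{(II)}. Let $\w q$ have no squares if $\w V$ is spreading. Then, by adding anchors, we can make $\w q$ rigid with right anchors at both ends.
\end{itemize}
\end{lemma}

\begin{proof}
(i) On both sides of the identity, spread each square $e^2$ of $\w q$ to the appropriate end of the central block. Erase the intermediate copies by the same identities. The result follows from the identity in which $e^2$ is replaced with an anchor; the new copy serves as its outer occurrence.

(ii) Surround each square with anchors that are locked with it, and add right anchors at the ends. In case (I), separate adjacent anchors of the same side by one of the opposite side.
\end{proof}

\subsection{The identities $\Phi_1$}

\begin{proposition}\label{P:swap}
In case \textup{(I)}, $\w V$ satisfies $\Phi_1$ or $\{\sigma_2,\sigma_3\}$ or $\{\sigma_1,\sigma_3\}$. In case \textup{(II)}, it satisfies $\Phi_1$.
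\end{proposition}

\begin{proof}
In case (II) the mirror images of the $T(\w q)$ follow from $\sigma_2$. In case (I) we shall not use $\alpha$, so the argument can be dualized. It therefore suffices to refute the assumption that $\w V$ violates some $T(\w q)$ and, in case (I), one of $\sigma_2,\sigma_3$. Then $\w V$ violates $\sigma_1$, which implies $T(\w q)$.

\smallskip\noindent
\textbf{1. We may assume that $\w q\ne1$ and that $x\w qy$ is rigid,} where $x$ and $y$ count as left anchors.

In case (I) this is Lemma~\ref{L:rigid} if $\sigma_3$ fails. If $\sigma_3$ holds, it moves all first occurrences lying in $\w q$ to the left of the second $x$. So $\w q$ may be taken to be a non-empty product of left anchors, and these are locked because $\sigma_2$ fails.

In case (II) we first prove $T(1)$, that is, $xytxy\approx yxtxy$. Suppose that it fails, and put $\w X=\w V\{\rho\}$, $\w Y=\w V\{\sigma_1\}$, $\w Z=\w V\{T(1)\}$. The words $xyt\w g$, where the letters of $\w g$ are exactly $x$ and $y$, form an equivalence class. It is closed under steps by $\rho$, so $\w X$ violates $\sigma_1$. Steps by $\sigma_1$ do not change words with one multiple letter, so $\w Y$ violates $\gamma_1$ and $\rho$. Hence $xyzx^+ty^+$ is stable for $\w X\vee\w Y$, by Lemma~\ref{L:closed}. Steps by $T(1)$ do not change these words, so the set is stable for $\w Z$. But $\rho$, $\beta_1$ and $T(1)$ imply $\sigma_1$, against Lemma~\ref{L:mod}.

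Now let $z$ be a right anchor. If the pair $x,z$ is not locked, then $(*)$ gives $xtx^2zsz\approx xtx^2zx^2sz$. This spreads the second $x$ across $\w q$ and reduces $T(\w q)$ to $T(1)$. So $x,z$ is locked, and so is $z,y$ for the same reason. In particular $\w V$ is not spreading, and Lemma~\ref{L:rigid}(ii) applies.

\smallskip\noindent
\textbf{2. The construction.}
Take copies $\w q_1,\dots,\w q_4$ of $\w q$ in disjoint letters, and replace each outer block in $T(\w q)$ with four blocks, one for each copy. Replace the central block with
\[
x\,\w q_1\,a\,\w q_2\,y\,\w q_3\,b\,\w q_4\,z,
\]
and append two new blocks $c$ and $d$ at the right end. Obtain $\w v_0,\w v_1,\w v_2$ by replacing the block $xy$ with the \emph{front} block
\[
bc\,xyz\,da,\qquad bc\,yxz\,da,\qquad bc\,xzy\,da,
\]
respectively. Let $W_k$ be the set of words equal to $\w v_k$ up to exponents. It is an equivalence class. Indeed, the central block is rigid. In the front block, $c$ and $d$ pass no letter because $\sigma_1$ fails, and no two other letters change order because $T(\w q)$ fails.

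We claim that if $\w u=\w p\phi(\w v_i)\w s\in W_k$ and $\w u'=\w p\phi(\w v_j)\w s\ne\w u$, then $k=i$ and $\w u'\in W_j$.

No product of two distinct letters occurs twice in $\w u$, so $\phi$ sends multiple letters to powers of letters. As $\w u'\ne\w u$, the word $\phi(y)$ and one of $\phi(x),\phi(z)$ are non-empty powers of distinct letters. A letter forms at most one island in a block of $\w u$, and only the front and central blocks share two letters. Hence $\phi$ maps the front block into the front block and the central block into the central block. In particular, each letter of the front block goes to a letter or to $1$, and $\phi(x),\phi(y),\phi(z)\in\{1,x,y,z\}$.

Suppose that $\phi(x)\ne1$. Let $N$ be the number of items in $x\w q_1a\w q_2y$. The image of this word has at most $N$ islands and joins two of $x,y,z$, which takes at least $N$ islands. So items correspond to islands in order, and $(\phi(x),\phi(a),\phi(y))$ is $(x,a,y)$ or $(y,b,z)$. In the front block $a$ follows $y$ and $b$ precedes it, so the first alternative holds. The letters $z,d$ lie between $x$ and $a$ in the front block of $\w u$, and only $\phi(z),\phi(d)$ can cover them. Thus $\phi(z)=z$. If $\phi(z)\ne1$, argue in the same way with $y\w q_3b\w q_4z$ and $c$. In both cases $\phi$ fixes $x,y,z$, which proves the claim.

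Put $\w V_{ij}=\w V\{\w v_i\approx\w v_j\}$. By the claim, $W_0$ is stable for $\w V_{01}\vee\w V_{02}$ and for $\w V_{12}$, hence for their meet. But $(\w V_{01}\wedge\w V_{12})\vee(\w V_{02}\wedge\w V_{12})$ satisfies $\w v_0\approx\w v_1$. This contradicts distributivity.
\end{proof}

\subsection{The identities $\Phi_2$}

\begin{proposition}\label{P:sat}
The variety $\w V$ satisfies $\Phi_2$.
\end{proposition}

By Proposition~\ref{P:swap} and Lemma~\ref{L:Phi}(iii), we may assume that $\Phi_1$ holds. Suppose that some $S(\w q)$ fails.

Call $x$ \emph{heavy} in a word if substituting $x^2$ for $x$ gives an equivalent word. This depends only on the equivalence class. By $\alpha$, it is enough that the first $x$ can be squared. If $\w V$ is spreading or satisfies $\sigma_3$, then $\fr{x^2\w qx^2}$ can be saturated, so $x$ is not heavy in $\fr{x\w qx}$.

In case (II) the second $x$ can be squared. So squares do not spread to the left, and hence $\sigma_1$ fails. In this case $\sigma_3$ fails too, by Lemma~\ref{L:Phi}(iii).

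We now choose a filler $\w q$ for which $S(\w q)$ fails.
\begin{itemize}
\item[(a)] Let $\sigma_3$ fail. By Lemma~\ref{L:rigid} we can take $\w q$ rigid, with anchors at both ends, and without squares if $\w V$ is spreading. Take such a filler with the fewest anchors.
\item[(b)] Let $\sigma_3$ hold. For a filler without squares, $\sigma_3$ brings the two $x$s together and makes $x$ heavy. So $\w V$ is not spreading, by Lemma~\ref{L:rigid}(i). But $\sigma_3$ spreads squares to the left across left anchors and to the right across right anchors. Hence the pairs (right anchor, square) and (square, left anchor) are locked. Add items so that $\w q$ begins with a pair of the first kind and ends with a pair of the second kind.
\end{itemize}
Let $z_1,\dots,z_n$ be the anchors of $\w q$ in order, and let $\w w=\fr{x\w qx}$. Let $\psi$ substitute $e^2$ for $e$ whenever $e^2$ is an item of $\w q$. Put
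\[
W=\{\w u\mid \psi(\w u)\text{ is equivalent to }\w w\}.
\]
A \emph{gap} of $x$ is a factor $x\w gx$ of the central block in which $\w g$ contains $z_1,\dots,z_n$ and no $x$. A \emph{saturation step} is a step by an identity that saturates a factor. Inside one block, it replaces $\w f\w r_1\cdots\w r_m\w f$ with $\w f^2\w r_1\w f^2\cdots\w r_m\w f^2$, or conversely. It \emph{bridges} the gap of $x$ if $\w f$ contains $x$ and these copies of $\w f$ lie on both sides of $\w g$.

\begin{lemma}\label{L:gap}
In every $\w u\in W$ the letter $x$ has a gap. If $n=1$, the gap starts at the first $x$ of the central block. A saturation step that does not bridge the gap takes $\w u$ to a word in $W$.
\end{lemma}

\begin{proof}
Replace $\w u$ and the step with their images under $\psi$.

\emph{Choice} (b). All $x$s lie in the central block. There are only two, since otherwise $\sigma_3$ would move the second next to the first. By the locks, equivalence preserves the order between a right anchor and the first occurrence of a letter confined to the central block. It also preserves the order between a left anchor and the last occurrence of such a letter. So each right anchor follows the first $x$ and precedes the letter of the last square. That letter precedes $z_n$, which precedes the last $x$. Left anchors are dual, so the gap exists. In a step that does not bridge it, $\w f$ is a product of squares, and the step follows from $\Phi$ and $\sigma_3$.

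\emph{Choice} (a), \emph{$\w V$ not leaking.} Up to exponents, $\w u$ is $\fr{\w q}$ with $x$s inserted in the central block. If they all precede $z_1$, then $\w w$, $\fr{x^2\w q}$ and $\fr{x^2\w qx^2}$ are equivalent. Deleting letters, we see that squares spread to the right across every anchor of $\w q$, and $S(\w q)$ follows. Likewise, the $x$s do not all follow $z_n$.

Suppose that some $x$ lies between $z_1$ and $z_n$. In $\w w\approx\w u$, substitute $x^2$ for $x$ and insert $x^2$ at both ends of the central block. The right side can then be saturated, because squares commute and $n$ is minimal. So $\fr{x^2\w qx^2}$ can be saturated, and it remains to show that $x$ is heavy. By minimality it suffices that the first two $x$s of $\w u$ enclose only a part of the factor $z_2\cdots z_n$, or of the factor $z_1\cdots z_{n-1}$, of $\w q$.

If the first $x$ follows $z_1$, then $z_1$ is not locked with a square to its right. So $z_2$ is the second item, and we are done. Otherwise we are done unless the second $x$ follows letters $e$ of an item $e^2$ just before $z_n$. In that case the lock of $e^2,z_n$ forces an $x$ after $z_n$. Now $\Phi_1$ moves the second $x$ to the left of all the $e$s. The first transposition uses the first $x$ and the first $e$; the others use the last $e$ and the next $x$. So again $x$ is heavy, a contradiction.

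Thus $x$ forms two islands, one at each end of $\w q$. If $n=1$, then $x$ is not heavy, so the first island has length $1$. No other letter forms two islands in a block. So a step that does not bridge the gap only changes an exponent among values $\ge2$.

\emph{Choice} (a), \emph{$\w V$ leaking.} We are in case (I), $\w q$ has no squares, and $x$ is not heavy. The central block of $\w u$ contains $x$, since $\lambda$ or $\rho$ fails.

Two consecutive $x$s of a block that do not bound a gap bound a factor that can be saturated. This follows from minimality, unless $n=1$ and they enclose the outer $z_1$. In that case $\Phi_1$ brings them together, because $x$ and $z_1$ are adjacent in the central block. The same applies after a step that bridges no gap, which proves the last assertion.

If $\gamma_1$ fails, then $K_\lambda$ and $K_{\gamma_1}$ are stable, so the first two $x$s lie in the central block. They bound a gap because $x$ is not heavy. If $\gamma_1$ holds, any factor $x^2$ makes $x$ heavy, so any two consecutive $x$s of a block bound a gap. Some block does contain two $x$s. Indeed, $x$ is heavy once the anchors are deleted, and otherwise $(*)$ would make it heavy in $\w u$.
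\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:sat}]
We enlarge the frame by two anchors $a,b$ and two simple letters. Put the outer $a$ just to the left of the outer $z_1$, and then the outer $b$ next to the outer $z_n$, each time with a new simple letter between the two. If $z_1$ and $z_n$ are anchors of the same side, let $c$ be the last anchor of that side before $z_n$ in $a\w q$. In this case place the outer $b$ on the same side of the outer $z_n$ as the outer $c$. Then
\begin{itemize}
\item[$(\dagger)$] no bijection from the anchors of $a\w q$ to those of $\w qb$ preserves sides, the order of outer occurrences, and the central order among the anchors of the side of $z_1$.
\end{itemize}
Indeed, if $a$ and $b$ have different sides, the numbers of left anchors differ. Otherwise such a bijection would send $c,z_n$ to $z_n,b$ and reverse their outer order.

Let
\[
\w v_0=\fr{x\,a\,y\,\w q\,x\,b\,y}.
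\]
Obtain $\w v_1$ by saturating the factor between the two $x$s, and $\w v_2$ by saturating the factor between the two $y$s. Doing both gives $\w v_3$; modulo $\Phi$ the order does not matter.

\smallskip\noindent
\textbf{1. Two stable sets.}
Let $U$ consist of the words that become equivalent to $\fr{a\w qb}$ when $x,y$ are deleted and $\psi$ is applied. It is stable and closed under saturation steps. For choice (b) this follows from $\sigma_3$. For choice (a), the filler $a\w qb$ contains three rigid copies of $\w q$, so each squared letter forms one island and the steps only change exponents.

By Lemma~\ref{L:gap}, the first $x$ of $\w w$ cannot pass $z_1$, and the last $x$ cannot pass $z_n$. So the corresponding identities $\sigma_i$ fail. Hence, in every word of $U$, the anchor $a$ precedes $z_1$ if it is right, and precedes $z_n$ if it is left. Also, if $z_1$ and $z_n$ have the same side, the anchors of that side keep their central order.

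For $h\in\{x,y\}$ define substitutions $\pi_0^h,\pi_a^h,\pi_b^h$. Each deletes the two new simple letters and the other one of $x,y$, and renames $h$ as $x$. In addition,
\begin{itemize}
\item $\pi_0^h$ deletes $a,b$;
\item $\pi_a^h$ deletes $z_1,b$ and renames $a$ as $z_1$;
\item $\pi_b^h$ deletes $a,z_n$ and renames $b$ as $z_n$.
\end{itemize}
If $\pi_0^h(\w u)\in W$, then $h$ has a gap in $\w u$. By Lemma~\ref{L:gap}, this gap contains $a$ if $\pi_a^h(\w u)\in W$, and $b$ if $\pi_b^h(\w u)\in W$. Put
\begin{align*}
X&=\{\w u\in U\mid \pi_0^x(\w u),\pi_a^x(\w u)\in W\},\\
Y&=\{\w u\in U\mid \pi_0^y(\w u),\pi_b^y(\w u)\in W\text{ and $a$ precedes the gap of $y$}\}.
\end{align*}
Then $\w v_0\in X\cap Y$, $\w v_1\notin X$, and $X$ is stable.

To see that $Y$ is stable, let $\w u\in Y$ be equivalent to $\w u'\notin Y$. Then $a$ lies in the gap of $y$ in $\w u'$. For choice (b) this contradicts a lock, since $a$ is a right anchor. For choice (a), we have $\pi_a^y(\w u)\notin W$, so $\pi_a^y(\w u')\notin W$, while $\pi_0^y(\w u')\in W$. By rigidity, this is possible only if $y$ occurs between the outer $a$ and the outer $z_1$. But then $xz_1$ occurs in two blocks of $\pi_0^y(\w u')$. So $\Phi_1$ moves all central $x$s past $z_1$, against Lemma~\ref{L:gap}.

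By the same lemma, a saturation step can leave $X$ only by bridging the gap of $x$. It can leave $Y$ only by bridging the gap of $y$, since any other step keeps a $y$ between $a$ and the $z_i$.

\smallskip\noindent
\textbf{2. Bridging steps.}
Put
\[
\w X=\w V\{\w v_0\approx\w v_2,\ \w v_1\approx\w v_3\},\quad
\w Z=\w V\{\w v_2\approx\w v_3\},\quad
\w Y=\w Z\{\w v_0\approx\w v_1\}.
\]
Each of these four identities saturates a factor with $n+1$ anchors. Suppose that a step by one of them, with substitution $\phi$, bridges the gap of $x$ in a word $\w u\in X$, or the gap of $y$ in a word $\w u\in Y$.

The image of a letter repeated in the central block contains no anchor. The image of an anchor contains at most one, because its other copy must then lie in an outer block. The gap contains at least $n+1\ge2$ anchors, all between two consecutive copies of $\w f$. Hence $\w u$ is on the unsaturated side of the step, and $\phi$ induces a bijection from the anchors of the saturated factor to those of the gap. This bijection preserves sides, outer order and central order.

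By $(\dagger)$, the identities of $\w X$ cannot bridge the gap of $x$, and those of $\w Y$ cannot bridge the gap of $y$. So $X$ is stable for $\w X$, and $Y$ is stable for $\w Y$.

Finally, let a step by $\w v_2\approx\w v_3$ bridge the gap of $x$ in $\w u\in X\cap Y$. The factor being saturated is $xay^2z_1y^2\cdots z_ny^2x$. Its image contains the anchors $a,z_1,\dots,z_n$ and no others, so it ends before $b$. The $y$ that opens the gap of $y$ lies in $\phi(ay^2z_1)$. But $\phi(y)$ contains no $y$, since the copy of $\phi(y)$ after $\phi(z_1)$ lies inside that gap. So this $y$ lies in $\phi(a)$ or $\phi(z_1)$, and hence $y$ also occurs in an outer block.

Then $\w V$ is leaking, $\w q$ has no squares, and only $y$s stand between the central $a$ and $z_1$. Moreover, $ay$ or $yz_1$ occurs in an outer block. So $\Phi_1$ removes all $y$s from between $a$ and $z_1$, against the stability of $Y$.

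Thus $X\cap Y$ is stable for $\w Z$ and for $\w X\vee\w Y$. But $\w v_0\approx\w v_1$ holds in $\w Y\vee(\w X\wedge\w Z)$. This contradicts Lemma~\ref{L:mod}.
\end{proof}

\section{Identities defining varieties}\label{S:id}

A non-commutative subvariety of $\w A\Phi_2$ is \emph{tame} if it satisfies one of
\[
\text{(T0) }\Phi_1,\qquad \text{(T1) }\sigma_2,\sigma_3,\qquad \text{(T2) }\sigma_1,\sigma_3.
\]
In a tame variety an entry $2$ of a profile provides a square, by Lemma~\ref{L:Phi}(i). So profiles can be raised in arbitrary words.

An identity $\tau$ with exactly two multiple letters $x,y$ is \emph{elementary} if its sides differ only in one block, the \emph{site}, where it reads
\[
xy\approx yx\ \text{(type 1)},\qquad x^2y\approx xyx\ \text{(type 2)},\qquad\text{or}\quad yx^2\approx xyx\ \text{(type 3)}.
\]
An identity reading $x^2y\approx yx^2$ at the site is equivalent, modulo $\Phi$ and $\Phi_2$, to the pair of types 2 and 3. We treat it as that pair. Two letters that both occur twice in a block commute there. Hence raising the profiles turns $\tau$ into an equivalent set of at most two elementary identities with closed profiles, its \emph{closure}.

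A word \emph{fits} $\tau$ if it has the same multiple letters, the same sequence of simple letters, and the same profile entries wherever those of $\tau$ are $0$ or $1$. Let $L(\tau)$ consist of the fitting words in whose site no $x$ follows $y$ (types 1 and 2), or no $x$ precedes $y$ (type 3). It contains exactly one side of $\tau$.

\begin{lemma}\label{L:elem}
Let $\w U$ be tame and $\tau$ elementary.
\begin{itemize}
\item[(i)] Let $\w U$ satisfy $\tau$, and let $x,y$ have the profiles of $\tau$ in some word. Then, at the site, $y$ can be transposed with an adjacent $x$ that is the last one in the block (types 1 and 2) or the first one (type 3).
\item[(ii)] If a word in $L(\tau)$ is equivalent to a fitting word outside $L(\tau)$, then $\w U$ satisfies $\tau$.
\item[(iii)] If $\w U$ violates $\tau$ and the profiles of $\tau$ are closed for $\w U$, then $L(\tau)$ is stable for $\w U$.
\end{itemize}
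\end{lemma}

\begin{proof}
Suppose that $x$ and $y$ share a block of $\tau$ other than the site. Under (T0), all transpositions of $x,y$ at the site are valid by Lemma~\ref{L:Phi}(ii). Under (T1), they are valid unless both letters first occur at the site; in that case $x$ and $y$ move freely within the other blocks. The case (T2) is dual.

So, by Lemma~\ref{L:Phi}(i), we may assume the following for any word with the profiles of $\tau$. Outside the site, each block has the corresponding block of $\tau$ as a factor, and equals it if there are no other multiple letters.

Now (i) follows from $(*)$, after squaring $x$ for types 2 and 3. For (ii), use $(*)$ to insert a square wherever $\tau$ has an entry $2$. At the site, insert it on the left for type 2 and on the right for type 3. The resulting identity reduces to $\tau$. Part (iii) follows from (ii) and Lemma~\ref{L:closed}(ii): the same insertions show that a word equivalent to a fitting word fits.
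\end{proof}

\begin{lemma}\label{L:basis}
A non-commutative subvariety $\w U$ of a tame variety $\w V$ is defined in $\w V$ by members of $\Delta$ and elementary identities.
\end{lemma}

\begin{proof}
Let $\w u\approx\w v$ hold in $\w U$. Raise all profiles until they are closed for $\w U$, and keep only the first and last occurrences of each letter in each block. By Lemma~\ref{L:closed}(ii), corresponding blocks are now permutations of each other.

If $\w u\ne\w v$, some adjacent occurrences of letters $x,y$ in $\w u$ stand in the opposite order in $\w v$. If both letters occur twice in this block, they commute. Otherwise, say $y$ occurs once there. Deleting the other multiple letters and using Lemma~\ref{L:elem}(ii), we see that $\w U$ satisfies the elementary identity for this transposition. Apply it by Lemma~\ref{L:elem}(i), and use induction on the number of inversions.
\end{proof}

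The next two lemmas compare a tame variety $\w V$ with $\w V\{\delta\}$, where $\delta\in\Delta$. In both, $\tau$ is an elementary identity whose profiles are closed for $\w V$.

\begin{lemma}\label{L:pent}
Let $\w V$ be distributive. Let $\Gamma$ consist of identities that only permute letters within blocks, and let $L(\tau)$ be closed under steps by $\Gamma$. If $\w V\{\delta,\Gamma\}$ satisfies $\tau$, then so does $\w V\{\delta\}$.
\end{lemma}

\begin{proof}
Suppose that $\w X=\w V\{\delta\}$ violates $\tau$. Then $L(\tau)$ is stable for $\w V$ and so for $\w Z=\w V\Gamma$. Let $\w Y\subseteq\w Z$ be defined in $\w V$ by all identities that only permute letters within blocks. These do not change words with at most one multiple letter. So, by Lemma~\ref{L:test}, $\w Y$ and $\w X\vee\w Y$ satisfy the same members of $\Delta$ as $\w V$. By Lemma~\ref{L:elem}(iii), $L(\tau)$ is stable for $\w X\vee\w Y$. But $\tau$ holds in $\w Y\vee(\w X\wedge\w Z)$, against Lemma~\ref{L:mod}.
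\end{proof}

\begin{lemma}\label{L:cons}
Suppose that $\delta$ raises no profile of $\tau$, and that one of the following holds:
\begin{itemize}
\item $\delta$ is some $\beta_n$ or $\gamma_n$;
\item $\delta=\rho$, the site is the first block, and the type is not 2;
\item $\delta=\lambda$, the site is the last block, and the type is not 3.
\end{itemize}
If $\w V\{\delta\}$ satisfies $\tau$, then so does $\w V$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:elem}(iii) it suffices to show that $L(\tau)$ is closed under steps by $\delta$. Such a step inserts or deletes copies of a factor in one block. Each letter of the factor has entry $2$ there in $\tau$, since otherwise $\delta$ would raise that entry. So the new word fits, and the $y$ of the site is untouched. Copies of $x$ inserted or deleted at the site are, in the three cases, next to a retained $x$, after one, or before one. This does not affect membership in $L(\tau)$.
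\end{proof}

\section{Proof of Theorem~\ref{T}}\label{S:proof}

Consider the following conditions on a tame variety:
\begin{align*}
&\text{(C1) $\eta_1$ and $\eta_2$ hold;}&&\text{(C2) $\beta_2$ or $\Sigma$ holds;}&&\text{(C3) $\gamma_1$ or $\Theta$ holds;}\\
&\text{(C4) $\gamma_2$ or $\theta_5$ holds;}&&\text{(C5) $\rho$ or $\theta_6$ holds;}&&\text{(C6) $\lambda$ or $\theta_7$ holds.}
\end{align*}
Each variety in the next table is defined in $\w A\Phi_2$ by the identities of its row, its column and its brackets.
\[
\begin{array}{l|l|l|l}
&\text{(T0)}&\text{(T1)}&\text{(T2)}\\ \hline
\Sigma&\w D_{12}&\w D_6&\w D_9\\ \hline
\beta_2,\gamma_1&\w D_{11}&\w D_3\,[\rho],\ \w D_5\,[\theta_6]&\w D_3^\delta\,[\lambda],\ \w D_5^\delta\,[\theta_7]\\ \hline
\beta_2,\eta_1,\eta_2,\Theta&\w D_{13}\,[\gamma_2],&\w D_4\,[\gamma_2,\rho],\ \w D_7\,[\gamma_2,\theta_6],&\w D_{10}\\
&\w D_{14}\,[\theta_5]&\w D_8\,[\theta_5]&
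\end{array}
\]
To compare this with Section~\ref{S:main}, use the following facts.
\begin{itemize}
\item Modulo $\Phi$, the identity $xyx^2\approx x^2yx$ is equivalent to $\{\alpha,\gamma_1\}$, and $x^2y\approx x^2yx$ to $\{\alpha,\rho\}$. The system $\{\alpha,\gamma_1,\beta_2\}$ is self-dual. In $\w A$, the identity $\omega$ is equivalent to $\{\beta_2,\gamma_2\}$.
\item Deleting $z$ in $\theta_3$ and $t$ in $\theta_2$ gives $\Lambda$. Deleting $z$ in $\theta_4$ gives $\theta_7$.
\item Each of $\Sigma$ and $\gamma_1$ implies $\eta_1,\eta_2$, and $\Sigma$ implies every $\theta_i$.
\item Under (T0), $\theta_6$ and $\theta_7$ hold.
\item Under (T1), $\varepsilon_2,\kappa_2,\theta_2,\theta_4,\theta_7$ hold. Also $\theta_5$ implies $\theta_6$ (delete $t,s$), $\theta_3$ implies $\varepsilon_1$ (delete $z$), and $\varepsilon_1$ implies $\eta_1,\theta_1,\theta_3$.
\item Under (T2), all of the $\varepsilon_i,\eta_i,\kappa_i,\theta_i$ hold except possibly $\varepsilon_2,\theta_4,\theta_7$, and $\theta_7$ is equivalent to the dual of $\theta_6$.
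\end{itemize}
The same facts show that \emph{a tame variety satisfies \textup{(C1)--(C6)} if and only if it lies in a variety from the table}.

\medskip\noindent
\textbf{Necessity.}
Let $\w V\subseteq\w A_{\mathsf{com}}$ be distributive. By Proposition~\ref{P:cen} and Lemma~\ref{L:A}, we may assume that its idempotents are not all central and that $\w V\subseteq\w A$.

Suppose that $\beta_1$ holds. If $\rho$ holds, then $\w V\subseteq\w D_1$. If $\gamma_1$ holds, then every occurrence of a multiple letter can be squared, so $\w V\subseteq\w D_2$. Otherwise we are in case (II), and $\w V\subseteq\w D_2$ by Propositions~\ref{P:swap} and~\ref{P:sat}.

Let $\beta_1$ fail. Then $\w V$ is tame by the same propositions, and we verify (C1)--(C6).

\emph{Conditions} (C1) \emph{and} (C2). Let $\beta_n$ fail, where $n\in\{1,2\}$. Let $\tau$ be an elementary identity with no entry $2$, in which $x$ occurs $n+1$ times and $y$ twice. Its profiles are closed. Let $\Gamma$ consist of all elementary identities with an entry $2$. These do not change words that fit $\tau$, and together with $\beta_n$ they imply $\tau$. By Lemma~\ref{L:pent}, $\w V\{\beta_n\}$ satisfies every such $\tau$.

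For $n=1$ this gives $\sigma_1,\sigma_3$ and so $\eta_1,\eta_2$. For $n=2$ it lets a letter that occurs three times pass any multiple letter, which gives $\Sigma$. Lemma~\ref{L:cons}, applied to the closures of these identities, shows that they hold in $\w V$.

\emph{Conditions} (C3)--(C6). Take a row of the next table such that $\w V$ violates $\delta$. In the last row we may assume (T2).
\[
\begin{array}{l|l|l|l}
\delta&\tau&\theta&\text{absent from fitting words}\\ \hline
\gamma_1&\kappa_i\ (i=1,2,3)&\theta_i&\text{two $x$s at the site}\\
\gamma_1&xzytx^2y\approx xzytxyx&\theta_4&\text{$x^2$ before the first $y$}\\
\gamma_2&xyzxtysx^2\approx yxzxtysx^2&\theta_5&\text{$x^2$ before the second $y$}\\
\rho&\kappa_3&\theta_6&\text{$x$ in the block of the second $y$}\\
\lambda&ytx^2y\approx ytxyx&\theta_7&\text{$x$ before the first $y$}
\end{array}
\]
In each row $\w V\{\delta,\theta\}$ satisfies $\tau$. Let $\tau'$ belong to the closure of $\tau$ in $\w V$. Since $\beta_1$ and $\delta$ fail, a word that fits $\tau'$ has two $y$s, in different blocks, and lacks the feature in the last column.

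A step by $\theta$ can leave $L(\tau')$ only by moving an $x$ across $y$ at the site. The word $\phi(x)$ occurs squared, so it contains no $y$. Hence $\phi(x)$ is a power of $x$ and $\phi(y)$ contains $y$. This forces the missing feature. So Lemma~\ref{L:pent} applies, and $\w V\{\delta\}$ satisfies $\tau$.

Next, $\tau$ implies $\theta$ in $\w V\{\delta\}$, by substitution and $\alpha$. For $\theta_4$ and $\theta_7$ we also need to replace $xyx$ with $yx^2$ at the site. This is done by $\kappa_2$ with $t$ deleted, and by (T2), respectively.

Finally, Lemma~\ref{L:cons} shows that each member of the closure of $\theta$ holds in $\w V$. The lemma omits type 2 for $\theta_6$ and type 3 for $\theta_7$, but these follow from each of $\Phi_1$ and $\sigma_3$. This proves (C3)--(C6), and hence necessity.

\medskip\noindent
\textbf{Sufficiency.}
By Propositions~\ref{P:cen} and~\ref{P:chain} and duality, we may assume that $\w V=\w D_2$, or that $\w V$ is tame and satisfies (C1)--(C6). The commutative subvarieties of $\w V$ form a three-element chain below all the others. So we consider only non-commutative subvarieties.

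Call an identity \emph{prime} if, whenever two such subvarieties violate it, so does their meet. It suffices to show that each subvariety is defined in $\w V$ by prime identities. Indeed, sending a subvariety to its set of prime identities is then injective, and it turns joins into intersections and meets into unions.

Members of $\Delta$ are prime by Lemma~\ref{L:test}. By Lemma~\ref{L:basis} it remains to show that each elementary $\tau$ is equivalent in $\w V$ to a set of prime identities. We use induction on the number of simple letters. We may assume that $\tau$ has no empty block and that its profiles are closed for $\w V$. By Lemma~\ref{L:elem}(ii), we may write its blocks other than the site as $x^ey^f$.

If the profiles are closed for every subvariety that violates $\tau$, then $\tau$ is prime by Lemma~\ref{L:elem}(iii). So let $\w U\subseteq\w V$ violate $\tau$ and raise one of its entries. We shall reach a contradiction or shorten $\tau$.

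\smallskip\noindent
\textbf{Case 1:} $\w V=\w D_2$. If $\w U$ raises a $1$, it satisfies $\gamma_1$, so all adjacent multiple letters commute. If it raises a $0$, then $x$ and $y$ come to share a second block, and Lemma~\ref{L:Phi}(ii) applies. Either way $\w U$ satisfies $\tau$.

\smallskip\noindent
\textbf{Case 2:} $\w V$ satisfies $\Sigma$. Then every elementary identity with an entry $2$ holds. Indeed, pass to its closure; use $\varepsilon_1,\varepsilon_2$ if the site has an entry $2$, and $\kappa_1,\kappa_2,\kappa_3$ otherwise. Raising creates an entry $2$, so $\w U$ satisfies $\tau$.

\smallskip\noindent
\textbf{Case 3:} $\w V$ satisfies $\beta_2$ and (C1)--(C6). By (C1), an elementary identity holds if both profiles contain a $2$. So $\w U$ violates $\beta_1$, and we may assume that $y$ occurs just twice, in different blocks. The raised profile is therefore that of $x$. Its non-zero entries are $k\le2$ entries $1$ followed by at least one $2$.

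\emph{Suppose that $\w U$ raises a $1$.} Then $k\ge1$, and $\gamma_k$ holds in $\w U$ but not in $\w V$. By (C3), $\w V$ satisfies $\Theta$, hence $\Lambda$, so $\tau$ is not of type 3. Let block $j$ carry the last $1$; in $\w U$ its $x$ can be squared.
\begin{itemize}
\item If block $j$ is the site, then $\theta_1$, $\theta_2$ or $\theta_3$ gives $\tau$ in $\w U$.
\item Let block $j$ differ from the site, and suppose that it contains $y$ or that block $j+1$ equals $y$. If the site comes later, $\theta_4$ gives $\tau$ in $\w U$. If it comes earlier, then $k=2$, and $\theta_5$, which holds by (C4), gives $\tau$ in $\w U$.
\item Otherwise block $j$ equals $x$, while block $j+1$ has entry $2$ and begins with $x$ on both sides of $\tau$. Deleting $t_{j+1}$ gives, modulo $\Phi_2$, the identity $\tau$ with the factor $xt_{j+1}$ omitted. This shorter elementary identity implies $\tau$ by $(*)$, and the induction hypothesis applies.
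\end{itemize}

\emph{Suppose that $\w U$ raises no $1$.} Then it inserts $x^2$ into the only block without $x$, the one that holds the other $y$. Under (T0) this gives $\tau$ in $\w U$.

Under (T1), that block follows the site, since $\tau$ fails. It has a $2$ to its left. This is clear if $\rho$ or $\mu$ does the raising; if $\lambda$ does, then $k=0$ and the site has entry $2$. As the profile is closed for $\w V$, the identity $\rho$ fails in $\w V$. So $\theta_6$ holds by (C5), and it gives $\tau$ in $\w U$.

Under (T2), that block precedes the site, so it has a $2$ to its right. Hence $\lambda$ fails in $\w V$. So $\theta_7$ holds by (C6), and it gives $\tau$ in $\w U$.

This completes the induction and the proof of Theorem~\ref{T}.\qed

\begin{thebibliography}{9}

\bibitem{G1} S.\,V. Gusev, \emph{Varieties of aperiodic monoids with central idempotents whose subvariety lattice is distributive}, Monatsh. Math. \textbf{201} (2023), 79--108.

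\bibitem{G2} S.\,V. Gusev, \emph{Varieties of aperiodic monoids with commuting idempotents whose subvariety lattice is distributive}, arXiv:2308.11544.

\bibitem{G3} S.\,V. Gusev, \emph{Varieties of monoids with a distributive subvariety lattice}, arXiv:2403.07913.

\bibitem{GLV} S.\,V. Gusev, E.\,W.\,H. Lee and B.\,M. Vernikov, \emph{The lattice of varieties of monoids}, Japan. J. Math. \textbf{17} (2022), 117--183.

\bibitem{GV1} S.\,V. Gusev and B.\,M. Vernikov, \emph{Chain varieties of monoids}, Dissertationes Math. \textbf{534} (2018), 1--73.

\bibitem{GV2} S.\,V. Gusev and B.\,M. Vernikov, \emph{Two weaker variants of congruence permutability for monoid varieties}, Semigroup Forum \textbf{103} (2021), 106--152.

\bibitem{L} E.\,W.\,H. Lee, \emph{Maximal Specht varieties of monoids}, Mosc. Math. J. \textbf{12} (2012), 787--802.

\bibitem{S} O.\,B. Sapir, \emph{Limit varieties of $J$-trivial monoids}, Semigroup Forum \textbf{103} (2021), 236--260.

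\bibitem{SVV} L.\,N. Shevrin, B.\,M. Vernikov and M.\,V. Volkov, \emph{Lattices of semigroup varieties}, Russian Math. (Iz. VUZ) \textbf{53} (2009), no.~3, 1--28.

\end{thebibliography}

\end{document}
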